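\documentclass[11pt,envcountsect]{llncs}
\usepackage{amsmath,amssymb,times,a4wide}

\def\Prob{\mathrm{Pr}}
\def\Exp{\mathbb{E}}
\def\SC{\mathrm{SC}}
\def\dist{\mathrm{dist}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\dd{\,\mathrm{d}}

\title{Strategyproof Facility Location with a Sublinear Approximation Ratio for Concave Cost Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study randomized mechanisms without payments that place $k$ facilities on the real line for $n$ strategic agents, whose cost is a concave increasing function of the distance to the nearest facility. The {\sc Equal Cost} mechanism of Fotakis and Tzamos has approximation ratio at most $n$ for {\sc Social Cost}, and they asked whether $o(n)$ is possible for every $k\ge 3$. A constant ratio was recently obtained for three facilities and linear costs. For $k\ge4$, no bound of $o(n)$ was known, even for linear costs.

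We answer the question affirmatively. Our mechanism, {\sc Marginal Cover}, is strategyproof in expectation and has approximation ratio $O(n^{9/10}k^{1/10}\log k)$, for every $k\ge2$ and every concave cost function. Whether a ratio independent of $n$ is possible for $k\geq4$ remains open.
\end{abstract}

{\bf Keywords:} Mechanism Design without Money; Facility Location Games; Randomized Mechanisms

\section{Introduction}

In a \emph{$k$-Facility Location game}, $n$ agents report points of the real line, and a mechanism opens $k$ facilities. An agent at distance $d$ from the nearest facility incurs a cost $c(d)$, and he will misreport if this lowers his expected cost. The designer wants a \emph{strategyproof} mechanism, under which misreporting never helps, whose total cost, or {\sc Social Cost}, is close to optimal.

\smallskip\noindent{\bf Previous Work.}
The approximation viewpoint on this problem is due to Procaccia and Tennenholtz \cite{PT13}. For linear costs and one facility, the median is strategyproof and optimal \cite{Moul80}. Deterministic mechanisms have ratio $\Omega(n)$ for two facilities \cite{LSWZ10}, and anonymous ones have unbounded ratio for three or more \cite{FT14}. The randomized Proportional mechanism of Lu et al.\ \cite{LSWZ10} has ratio $4$ for two facilities in any metric space, and hence for any concave $c$. For linear costs, this was improved to $11/3$ by Ma and Peng \cite{MP26} and to about $3.519$ by Jia \cite{Jia26}.

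For general $k$, the benchmark is the {\sc Equal Cost} mechanism of Fotakis and Tzamos \cite{FT16}. For concave costs, it is group strategyproof, with ratio at most $2$ for the maximum cost and at most $n$ for {\sc Social Cost}. They left open whether a strategyproof mechanism can achieve $o(n)$ for all $k\ge3$. In 2026, Aziz, Mackenzie and Suzuki \cite{AMS26} and Jia \cite{Jia26} settled the case of three facilities and linear costs, with ratios $8$ and $6$, respectively. Both mechanisms sample reports with probability proportional to a product of gaps, and both papers show that their mechanism is manipulable for every $k\ge4$. Fig.~\ref{fig} summarizes the bounds.

\begin{figure}[t]
\centering
\begin{tabular}{|l|c|c|c|}\hline
 & \ $k=2$\ \ & $k=3$ & fixed $k\ge4$\\ \hline
Linear cost & \ $3.519$ \cite{Jia26}\ \ & $6$ \cite{Jia26} & \ $n$ \cite{FT16} $\to\mathbf{O(n^{9/10})}$\ \ \\ \hline
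Any concave cost\ \ & $4$ \cite{LSWZ10} & \ $n$ \cite{FT16} $\to\mathbf{O(n^{9/10})}$\ \ & $n$ \cite{FT16} $\to\mathbf{O(n^{9/10})}$\\ \hline
\end{tabular}
\caption{\label{fig}Upper bounds for {\sc Social Cost} by randomized strategyproof mechanisms on the line. Bold entries are proved here.}
\end{figure}

\smallskip\noindent{\bf Motivation and Contribution.}
{\sc Equal Cost} ignores how many agents share a location, and this is why it loses a factor of order $n$. We show that a strategyproof mechanism can take multiplicities into account for any number of facilities. {\sc Marginal Cover}, presented in Section~\ref{s:mech}, has ratio $O(n^{9/10}k^{1/10}\log k)$ for every concave cost function (Theorem~\ref{th:main}). To our knowledge, this is the first $o(n)$ ratio for any $k\ge4$, and for $k=3$ with general concave costs. The ratio is $o(n)$ even for $k=n^{0.99}$.

The mechanism gives each agent a random rank and a radius. It assigns him a fraction of a facility, equal to his marginal contribution to a covering of the line, and then rounds these fractions. A random sample of \emph{leaders} shares the smallest radius, and the other agents, the \emph{followers}, have radii spread over many scales. Large groups of agents are likely to contain a leader, and are thus served accurately. A follower can sometimes gain from a lie, but a leader never can. An agent reports before he knows his rank, and we show that the loss from a lie at high ranks outweighs the gain at low ranks.

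The result falls short of a ratio independent of $n$, which we neither prove nor rule out. The bound is asymptotic, with a large constant. We also do not retain the group strategyproofness of {\sc Equal Cost} or its guarantee for the maximum cost.

\smallskip\noindent{\bf Other Related Work.}
Constant ratios are known for $n=k+1$ \cite{FT16}, and a ratio of $4k$ is known if the mechanism may force agents to use particular facilities \cite{FT13}. Several of our ingredients have earlier sources. A fair coin between the left and right ends of a group of agents appears in \cite{PT13} and in {\sc Equal Cost}. Random scaling of the agents' costs appears in {\sc Pick the Loser} \cite{FT16}. Opening a facility with probability proportional to the distance from earlier points goes back to Meyerson \cite{Mey01}. Marginal contributions to a submodular function are a standard way to obtain shares that decrease as the population grows \cite{MS01}. Our rounding is Madow's systematic sampling \cite{Mad49}.

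\section{Notation, Definitions, and Preliminaries}

We write $s^+=\max\{s,0\}$, and $\dist(x,A)$ for the distance from $x$ to a set $A$, with $\dist(x,\emptyset)=\infty$.

\smallskip\noindent{\bf Instances and Mechanisms.}
There are $k\ge2$ facilities and $n$ agents with private locations $x_1,\dots,x_n$. The public cost function $c$ is continuous, strictly increasing and concave, with $c(0)=0$. We set $c^{-1}(s)=\infty$ for $s\ge\sup c$. By concavity, $c$ is subadditive, and
\begin{equation}\label{eq:convex}
c^{-1}(\lambda s)\ge\lambda\,c^{-1}(s)\qquad\text{for all }\lambda\ge1 .
\end{equation}
A mechanism maps the reports to a random set $F$ of at most $k$ points, and agent $i$ incurs the cost $\Exp[c(\dist(x_i,F))]$. The mechanism is \emph{strategyproof} if no agent can lower this cost by misreporting, whatever the others report. We let $\SC$ be the sum of the agents' costs and $\SC^*$ its minimum over all sets of $k$ points. The \emph{approximation ratio} is the worst case of $\SC/\SC^*$.

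\smallskip\noindent{\bf Coverings.}
For a finite nonempty set $A$ and $\rho\in(0,\infty]$, let
$N_\rho(A)=1+\sum_g\min\{1,g/\rho\}$,
where $g$ ranges over the gaps between consecutive points of $A$. Let $N_\rho(\emptyset)=0$. For finite $\rho$, the quantity $\rho N_\rho(A)$ is the length of the union of the intervals of length $\rho$ centered at the points of $A$. The \emph{marginal} of $x$ is $m_\rho(x|A)=N_\rho(A\cup\{x\})-N_\rho(A)$. Let $g_1,g_2\in[0,\infty]$ be the distances from $x$ to $A$ on the left and on the right. For finite $\rho$,
\begin{equation}\label{eq:marg}
m_\rho(x|A)=\tfrac1\rho\,\bigl(\min\{g_1,\ g_2,\ g_1+g_2-\rho,\ \rho\}\bigr)^+ ,
\end{equation}
and $m_\infty(x|A)=0$ for $A\neq\emptyset$. Thus the marginal is nonincreasing in $A$ and in $\rho$, and it is unchanged when $g_1,g_2,\rho$ are scaled together. It is at most $\dist(x,A)/\rho$, and it equals $1$ exactly when $\dist(x,A)\ge\rho$. Moreover, for $\lambda\ge1$,
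\begin{equation}\label{eq:shrink}
m_{\lambda\rho}(x|A)\le m_\rho(x|A)/\lambda\qquad\text{if }A\ne\emptyset\text{ and }\dist(x,A)\le\rho .
\end{equation}

\smallskip\noindent{\bf Ranked Lists.}
A \emph{ranked list} is a sequence of points with nondecreasing radii. The \emph{mass} of a point is its marginal, at its own radius, with respect to the points ranked before it.

\begin{lemma}\label{l:list}
In any ranked list, the following hold.
\begin{enumerate}
\item[(a)] Inserting a point increases no old mass, and does not decrease the total mass.
\item[(b)] If $x$ has radius $\rho$, the total mass in $[x-\rho,x+\rho]$ is at least $1$.
\item[(c)] If the points of a set $A$ have radii at least $\rho$ and are ranked after a point $w$, their total mass is at most $\mathrm{diam}(A\cup\{w\})/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim is the monotonicity of marginals. Let the new list have radii $r_1\le\dots\le r_s$, with the new point $z$ in position $q$. Let $A_i$ consist of its first $i$ points, without $z$. The insertion changes the mass in position $i>q$ by $m_{r_i}(z|A_i)-m_{r_i}(z|A_{i-1})$. So the total changes by
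\[\textstyle\sum_{i=q}^{s-1}\bigl(m_{r_i}(z|A_i)-m_{r_{i+1}}(z|A_i)\bigr)+m_{r_s}(z|A_s)\ge0 .\]

(b) We may assume that $\rho<\infty$. Keep only $x$ and the points before it, and raise their radii to $\rho$. This only lowers masses. Now the mass of a point is $1/\rho$ times the length that its interval is the first to cover. Only points of $[x-\rho,x+\rho]$ cover any part of the interval centered at $x$, which has length $\rho$.

(c) Lowering the radii to $\rho$ and deleting the points outside $A\cup\{w\}$ only raises masses. The masses of $A$ then sum to $N_\rho(A\cup\{w\})-1$.
\qed\end{proof}

\section{The {\sc Marginal Cover} Mechanism}\label{s:mech}

The parameters of the mechanism are
\[\alpha=\tfrac1{10},\qquad K=10^7k,\qquad v_0=1/n,\qquad v_1=K/n,\qquad P=\min\{1,4v_1^\alpha\}.\]
For $\theta>0$, let $\rho_0(\theta)=c^{-1}(\theta v_0)$ and $\rho_1(\theta)=c^{-1}(\theta v_1)$. If fewer than $k$ distinct locations are reported, {\sc Marginal Cover} opens a facility at each of them. Otherwise, it works as follows.

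\begin{description}
\item[Step 1] Independently, each agent becomes a \emph{leader} with probability $P$, and gets the label $v_0$. Otherwise, he is a \emph{follower}, and draws a label $v\in[v_1,1]$ with density proportional to $v^{\alpha-1}$. A fair coin selects a \emph{direction}, $\ell$ or $r$. The leaders are ranked first, starting from the leftmost in direction $\ell$ and from the rightmost in direction $r$. The followers come next, by increasing label.

\item[Step 2] Given a \emph{threshold} $\theta$, a follower with label $v$ has radius $c^{-1}(\theta v)$. With $H$ denoting the set of the leaders' locations, all leaders have the radius $L\in[\rho_0(\theta),\rho_1(\theta)]$ that solves
\begin{equation}\label{eq:L}
L=\rho_0(\theta)\Bigl(1+\frac{N_L(H)-N_{\rho_1(\theta)}(H)}{100k}\Bigr),
\end{equation}
where $L=\infty$ if $\rho_0(\theta)=\infty$. This defines a ranked list, of total mass $M(\theta)$. The mechanism takes the largest $\theta$ with $M(\theta)=k$, and lets $\mu$ be the measure that puts each agent's mass at his report.

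\item[Step 3] It draws $U$ uniformly from $(0,1)$. For $i=0,\dots,k-1$, it opens a facility at the leftmost point $x$ with $\mu((-\infty,x])\ge U+i$.
\end{description}

The correction factor in (\ref{eq:L}) will be at most $1.01$. Its purpose is to make certain lies of a leader strictly costly.

\begin{theorem}\label{th:main}
For every concave cost function and all $k\ge2$ and $n$, {\sc Marginal Cover} is strategyproof and has approximation ratio $O(n^{9/10}k^{1/10}\log k)$ for {\sc Social Cost}. The implied constant is absolute.
\end{theorem}

\subsection{Steps 1 and 2: Constructing the Measure}

A \emph{population} is a finite collection of labeled agents that occupy at least $k$ distinct locations. We apply Step~2 to populations of any size, with the parameters fixed. For a population $X$, we write $M_X(\cdot)$, $\theta(X)$ and $\mu_X$ for its total mass function, its threshold and its measure. The \emph{deficit} of an interval $I$ is $\ph_X(I)=(1-\mu_X(I))^+$.

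The leaders' masses sum to $N_L(H)$ in both directions. So the threshold, the radii and the followers' masses do not depend on the direction.

\begin{lemma}\label{l:mono}
Step~2 is well defined, every radius is nondecreasing in $\theta$, and $L\le1.01\rho_0(\theta)$ at $\theta=\theta(X)$. Adding an agent to a population decreases neither the threshold nor $L$, and increases no old agent's mass. Hence it does not increase the deficit of an interval that contains the new agent, it does not decrease the deficit of any other interval, and it lowers no deficit by more than the new agent's mass.
\end{lemma}

\begin{proof}
We may assume that $\rho_0(\theta)<\infty$, since otherwise $M(\theta)=1$. For $L\in[\rho_0(\theta),\rho_1(\theta)]$, the right side of (\ref{eq:L}) is continuous and nonincreasing in $L$. It is at least $\rho_0(\theta)$, with equality at $L=\rho_1(\theta)$. So there is a unique solution, and it is continuous in $\theta$. The right side is nondecreasing in $\theta$. It is also nondecreasing in $H$, because $m_L\ge m_{\rho_1(\theta)}$. So the solution is nondecreasing in both.

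Therefore $M$ is continuous and nonincreasing. For small $\theta$ it equals the number of distinct locations, and it tends to $1$ as $\theta\to\infty$. So $\theta(X)$ exists. At this threshold $N_L(H)\le k$, which gives $L\le1.01\rho_0(\theta)$.

Let $M'(\theta)$ be the total mass when the leaders are given radius $\rho_1(\theta)$ instead of $L$. By (\ref{eq:L}),
\[M(\theta)=100k\,(L/\rho_0(\theta)-1)+M'(\theta).\]
At a fixed $\theta$, adding an agent decreases neither term, by the above and Lemma~\ref{l:list}(a). So the threshold does not decrease, no radius decreases, and no old mass increases. Since the total remains $k$, the new agent's mass equals the total loss of the old agents. The claims about deficits follow.
\qed\end{proof}

The next lemma shows that a large increase of the threshold frees a substantial amount of mass.

\begin{lemma}\label{l:free}
Let $X$ be a population and $\lambda\ge1$. Then $M_X(\lambda\theta(X))\le k-1+1.01/\lambda$. If $Y$ arises from $X$ by adding agents in an interval $I$, and $\theta(Y)\ge\lambda\theta(X)$, then $\ph_Y(I)\le(1.01/\lambda)\,\ph_X(I)$.
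\end{lemma}

\begin{proof}
By Lemma~\ref{l:mono}, we may assume that $\lambda>1.01$ and $\mu_X(I)<1$. Call an agent \emph{tight} if, at $\theta(X)$, some agent ranked before him lies within his radius. Every other agent has mass $1$, and keeps it when $\theta$ increases slightly. So the tight masses sum to an integer. This integer is positive, since $\theta(X)$ is the largest solution of $M_X=k$.

When $\theta(X)$ is multiplied by $\lambda$, every radius grows by a factor of at least $\lambda/1.01$, by (\ref{eq:convex}) and Lemma~\ref{l:mono}. By (\ref{eq:shrink}), every tight agent loses at least a fraction $1-1.01/\lambda$ of his mass. This proves the first claim. The tight mass outside $I$ is at least $1-\mu_X(I)=\ph_X(I)$. So in $Y$, the agents outside $I$ have lost at least $(1-1.01/\lambda)\ph_X(I)$ in total, and $I$ has gained this amount.
\qed\end{proof}

We now quantify the effect of the correction factor.

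\begin{lemma}\label{l:push}
Suppose that adding a leader at $z$ to a population $X$ changes the leaders' radius from $L^-$ to $L$. Suppose also that the nearest old leader to the left of $z$ is at distance $\eta$, and that there is no leader in $(z,z+L)$. Then
\[\frac L{L^-}-1\ \ge\ \frac1{102k}\Bigl(\min\{1,\eta/L\}-\frac{\eta}{\rho_1(\theta(X))}\Bigr).\]
\end{lemma}

\begin{proof}
Keep the threshold at $\theta(X)$, and abbreviate $\rho_i=\rho_i(\theta(X))$. Let $L^+=(1+\gamma)L^-\le L$ solve (\ref{eq:L}) for $H\cup\{z\}$. Subtracting the two instances of (\ref{eq:L}) gives
\[100k\,\gamma L^-/\rho_0=m_{L^+}(z|H)-m_{\rho_1}(z|H)-\bigl(N_{L^-}(H)-N_{L^+}(H)\bigr).\]
The left side is at most $101k\gamma$. On the right, $m_{L^+}(z|H)\ge\min\{1,\eta/L\}$ and $m_{\rho_1}(z|H)\le\eta/\rho_1$. The last difference is at most $\gamma N_{L^-}(H)\le k\gamma$.
\qed\end{proof}

\subsection{Step 3: From Deficits to Costs}\label{s:round}

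Step~3 leaves an interval $I$ without a facility with probability exactly $(1-\mu(I))^+$. Let $B_t=[y-t,y+t]$. Given the measure $\mu_X$, the expected cost of an agent at $y$ is therefore
\begin{equation}\label{eq:cost}
\int_0^\infty\ph_X(B_t)\,c'(t)\dd t .
\end{equation}

We also need an explicit form of the deficit. In direction $\ell$, a leader has mass $\min\{1,g/L\}$, where $g$ is the gap to the previous leader. The \emph{span} $s^\ell(I)$ is the distance from the last leader left of $I$ to the last leader in $I$. Symmetrically, $s^r(I)$ is the distance from the first leader in $I$ to the first leader right of $I$. A span is $0$ if $I$ contains no leader. Otherwise, it is $\infty$ if the required leader outside $I$ does not exist. If $\nu$ is the followers' part of $\mu_X$, then in either direction
\begin{equation}\label{eq:span}
\ph_X(I)=\bigl(1-s(I)/L-\nu(I)\bigr)^+ .
\end{equation}
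Indeed, the gaps of the leaders in $I$ sum to $s(I)$, and both sides vanish if one of these gaps exceeds $L$.

\subsection{Establishing Strategyproofness}

Fix an agent with true location $y$ and a false report $z$. By symmetry, let $\eps=z-y>0$. Fix the reports and labels of the other agents, and call their collection $X$. If $X$ occupies fewer than $k$ locations, truthful reporting costs $0$. So we assume that $X$ is a population, with leader locations $H$.

Given the agent's label, we consider the populations $X$, $X+y$, $X+z$ and $X+y+z$. In the last one, both new agents carry his label, and if they are followers, $y$ is ranked just before $z$. We index quantities of these four populations by $0$, $y$, $z$ and $yz$, respectively. For example, $\theta_0=\theta(X)$ and $\ph_z(t)=\ph_{X+z}(B_t)$. Superscripts indicate the direction.

Since $c'$ is nonnegative and nonincreasing, (\ref{eq:cost}) shows that it suffices to prove, for every $T>0$, that
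\[\Delta=\int_0^T\bigl(\ph_z(t)-\ph_y(t)\bigr)\dd t\]
has nonnegative expectation over the agent's label and the direction. Let $a$ be the mass of $z$ in $X+y+z$. Lemma~\ref{l:mono} gives
\begin{equation}\label{eq:basic}
\ph_y\le\ph_0,\qquad \ph_z\ge\ph_{yz}\ge\ph_y-a,\qquad\text{and}\qquad \ph_z(t)\ge\ph_0(t)\ \text{ for }t<\eps .
\end{equation}
In each direction, let $R=\min\{T,\inf\{t:\ph_0(t)=0\}\}$. If $R\le\eps$, then $\Delta\ge0$ for every label, by (\ref{eq:basic}). So we assume that $R>\eps$ in at least one direction. By Lemma~\ref{l:list}(b),
\begin{equation}\label{eq:R}
\text{an agent of $X$ at distance $t$ from $y$ has radius at least $R-t$ at $\theta_0$.}
\end{equation}
In a direction with $R>\eps$, we define
\[\delta=\ph_0(\eps),\qquad\Phi=\max\Bigl\{\eps\delta,\ \int_0^\eps\bigl(1-(\eps+2t)/R\bigr)^+\dd t\Bigr\}.\]
We set $\Phi=0$ if $R\le\eps$. The quantity $\Phi$ measures what a lie costs a highly ranked agent. Precisely, if $R>\eps$ and all agents of $X$ at distance less than $R/2$ from $y$ are ranked after $z$, then
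\begin{equation}\label{eq:loss}
\ph_z(t)\ge\max\{\delta,\ 1-(\eps+2t)/R\}\qquad\text{for }t<\eps .
\end{equation}
The first bound follows from (\ref{eq:basic}). The second is nontrivial only for $t<(R-\eps)/2$. In that case, (\ref{eq:R}) and Lemma~\ref{l:list}(c), with $w=z$, bound the mass in $B_t$ by $(\eps+t)/(R-t)\le(\eps+2t)/R$.

\subsubsection{The Agent Is a Leader.}
Let $\Delta^*$ be the average of $\Delta$ over the two directions when the agent is a leader. Let $j$ be the last point of $H\cup\{y\}$ in $(-\infty,z]$, and let $\eta=z-j\le\eps$. Let $g\le\infty$ be the distance from $z$ to the next point of $H$ on its right. Write $L=L_{yz}$, and let $\nu$ be the followers' measure in $X+y+z$. Let $\psi(t)$ be the right side of (\ref{eq:span}) for $B_t$, with this $L$ and $\nu$, but with the spans of $H\cup\{y\}$. By Lemma~\ref{l:mono}, $\psi\ge\ph_y$. Define
\[G=\int_\eps^T(\psi^\ell-\ph^\ell_{yz})\dd t,\qquad W=\int_0^\eps(\ph^r_{yz}-\psi^r)\dd t .\]

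\begin{lemma}\label{l:leader}
We have
\begin{equation}\label{eq:leader}
2\Delta^*\ \ge\ \int_0^\eps(\ph_z^\ell-\ph_y^\ell)\dd t+\int_\eps^T(\psi^\ell-\ph_y^\ell)\dd t+(W-G),
\end{equation}
where both integrands and $W-G$ are nonnegative. In particular, $\Delta^*\ge0$.
\end{lemma}

\begin{proof}
The functions $\ph_{yz}$ and $\psi$ differ only through the effect of $z$ on the spans. Let $A=L(1-\nu(B_\eps))-2\eps+\eta$.

In direction $\ell$, the span changes only for $t=\eps+u$ with $0\le u<g$. There, it increases by $\eta$ from a value of at least $t+\eps-\eta$. So $\psi^\ell(t)\le(A-u)^+/L$, and
\[G\le\frac1L\int_0^g\min\{\eta,A-u\}^+\dd u .\]
In direction $r$, the span changes only for $t=\eps-\eta+u$ with $0\le u<\eta$. There, it decreases by $g$ to a value of at most $\eps+t$. So
\begin{equation}\label{eq:W}
W\ge\frac1L\int_0^\eta\min\{g,A-u\}^+\dd u .
\end{equation}
Both integrals equal the area of $\{(u,u')\in[0,\eta]\times[0,g]:u+u'\le A\}$. Hence $W\ge G$.

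Since $\ph_z\ge\ph_{yz}$ and $\psi\ge\ph_y$, direction $r$ contributes at least $W$ to $2\Delta^*$. Direction $\ell$ contributes at least the two integrals in (\ref{eq:leader}) minus $G$. The first integrand is nonnegative by (\ref{eq:basic}).
\qed\end{proof}

If $P=1$, this proves strategyproofness. From now on, $P=4v_1^\alpha<1$.

\subsubsection{The Agent Is a Follower.}
For a fixed direction, let $\Delta(v)$ be the value of $\Delta$ under label $v$, and let $J=\int_{v_1}^1\Delta(v)\dd(v^\alpha)$. The next lemma says that the follower labels pay for their own gains, up to the contribution of the missing labels below $v_1$.

\begin{lemma}\label{l:follower}
In each direction, $J\ge-v_1^\alpha\Phi$.
\end{lemma}

\begin{proof}
We may assume that $R>\eps$, and we choose the unit of length so that $R=1$. Let $v_*$ be the point of $[v_1,1]$ closest to $c(1/2)/\theta_0$. We describe a label by $x=v/v_*$, whose range starts at $x_1=v_1/v_*$. We have $\Delta\ge\mathrm{loss}(x)-\mathrm{gain}(x)$, where
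\[\mathrm{loss}(x)=\int_0^\eps(\ph_z-\ph_y)\dd t\ge0,\qquad\mathrm{gain}(x)=\int_\eps^1(\ph_y-\ph_z)^+\dd t .\]

If there is a label with $x>1$, then $\theta_0v_*\ge c(1/2)$, and by (\ref{eq:convex}) its radius is at least $x/2$. So $a\le2\eps/x$, and (\ref{eq:basic}) gives
\begin{equation}\label{eq:tail}
\mathrm{gain}(x)\le(1-\eps)\min\{\delta,2\eps/x\}\qquad(x>1).
\end{equation}

If there is a label with $x<1$, then $\theta_0v_*\le c(1/2)$, and its radius at $\theta_0$ is at most $x/2$. By (\ref{eq:R}), every agent ranked before $y$ is at distance at least $1-x/2$ from $y$. Let $p$ be the mass of $y$ in $X+y$. If $p=1$, then $\ph_y=0$. If $p<1$, the radius of $y$ at $\theta_y$ exceeds $1-x/2>1/2$. This forces $\theta_y>\theta_0/x$ and $a\le\eps/(1-x/2)$. Using Lemma~\ref{l:free}, we get in both cases
\begin{equation}\label{eq:heavy}
\ph_y\le1.01x\,\ph_0\qquad\text{and}\qquad\ph_y-\ph_z\le\frac{\eps}{1-x/2}\qquad(x<1).
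\end{equation}
By (\ref{eq:basic}), (\ref{eq:loss}) and (\ref{eq:heavy}), $\mathrm{loss}(x)\ge(1-1.01x)^+\Phi$ for $x<1$. Let $\beta=\int_0^11.01x\dd(x^\alpha)=1.01/11$. Then the integral of the loss with respect to $\mathrm{d}(x^\alpha)$ is at least $(1-\beta-x_1^\alpha)\Phi$. Since $v_*^\alpha x_1^\alpha=v_1^\alpha$, it remains to prove that
\begin{equation}\label{eq:goal}
\int\mathrm{gain}(x)\dd(x^\alpha)\le(1-\beta)\Phi .
\end{equation}
We use that $\Phi\ge\eps(1-2\eps)$ for $\eps\le1/3$, and that $\Phi\ge(1-\eps)^2/4$ for $\eps\ge1/3$. By (\ref{eq:tail}), the labels $x>1$ contribute at most $\frac29\eps(1-\eps)$ to the integral in (\ref{eq:goal}).

\smallskip\noindent\emph{Case where $\eps\ge1/8$.}
By (\ref{eq:heavy}), the labels $x<1$ contribute at most $\beta(1-\eps)\delta\le(\beta/\eps-\beta)\Phi$. For $\eps\le1/3$, it thus suffices that
\[\frac\beta\eps+\frac29\cdot\frac{1-\eps}{1-2\eps}\le1 .\]
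The left side is convex in $\eps$. It is below $0.994$ at $\eps=1/8$ and below $0.73$ at $\eps=1/3$. For $\eps>1/3$, we bound the minimum in (\ref{eq:tail}) by $\sqrt{2\eps\delta/x}\le\sqrt{2\Phi/x}$. Then the labels $x>1$ contribute at most $(1-\eps)\sqrt{2\Phi}/4\le\Phi/\sqrt2$, and $3\beta+1/\sqrt2<1$.

\smallskip\noindent\emph{Case where $\eps<1/8$.}
By (\ref{eq:heavy}), the labels $x\in(1/8,1)$ contribute at most
\[\eps(1-\eps)\int_{1/8}^1\frac{\alpha\dd x}{x(1-x/2)}=\frac{\ln15}{10}\,\eps(1-\eps).\]
For $x\le1/8$, we show that the benefit of lying is at most that of a slightly smaller label, and these benefits telescope.

Let $\bar a=16\eps/15$, so that $\ph_y-\ph_z\le\bar a$. The agents of $X$ at $y$ are ranked after $y$ and have mass $0$. So $1-p=\ph_y(0)\le1.01/8$. Fix $t\in[\eps+1/8,1)$, and set
\[\kappa_1=\frac t{t-\eps},\qquad\kappa_2=e^{1.5\eps},\qquad\kappa=\kappa_1\kappa_2^2 .\]
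Since $\bar a/p\le1.23\eps\le0.154$, we have $\kappa_2\ge1/(1-\bar a/p)$. For labels $x\le1/8$, let $D(x)=\ph_y(t)+(1-p)\in[0,0.2525]$, and let $D(x)=0$ for $x<x_1$. Lowering the agent's label is equivalent to adding an agent at $y$ with the lower label, because the old copy then has no mass and no effect. So, by Lemma~\ref{l:mono}, both summands of $D$ are nondecreasing in $x$. We claim that
\begin{equation}\label{eq:tele}
\ph_y(t)-\ph_z(t)\le D(x)-D(x/\kappa).
\end{equation}

This is clear if $p=1$ or $x/\kappa<x_1$. Otherwise, let $X+y'$ be the population in which the agent reports $y$ with label $x/\kappa$, and let $p'$ be his mass there. At any $\theta\ge\theta_y$, the mass of $z$ in $X+y+z$ is at most $\bar a$. So (\ref{eq:convex}) and (\ref{eq:shrink}) give $M_{yz}(\theta)\le k-p(1-\theta_y/\theta)+\bar a$. Hence $\theta_{yz}\le\kappa_2\theta_y$. There are two possibilities.

Suppose first that $\theta_{y'}\ge\kappa_1\kappa_2\theta_y$, so that $\theta_{y'}\ge\kappa_1\theta_{yz}$. Every point outside $B_t$ is at least $1/\kappa_1$ times as far from $z$ as from $y$. So the presence of $z$ shrinks the distances $g_1,g_2$ in (\ref{eq:marg}) of a follower outside $B_t$ by a factor of at most $\kappa_1$. His radius in $X+y'$ is at least $\kappa_1$ times his radius in $X+y+z$. By scale invariance, his mass in $X+y'$ is at most his mass in $X+y+z$. The same holds for leaders, whose masses are unaffected by followers at a fixed threshold. Thus $\ph_{y'}(t)\le\ph_{yz}(t)\le\ph_z(t)$, which gives (\ref{eq:tele}).

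Suppose instead that $\theta_{y'}<\kappa_1\kappa_2\theta_y$. Then the radius of $y'$ is at most $1/\kappa_2$ times that of $y$. By (\ref{eq:shrink}), $p'\ge\min\{1,\kappa_2p\}\ge\min\{1,p+\bar a\}$. So $\ph_y(t)-\ph_z(t)\le\min\{\bar a,1-p\}\le p'-p$, which again gives (\ref{eq:tele}).

The right side of (\ref{eq:tele}) is nonnegative, and
\[\int_0^{1/8}\bigl(D(x)-D(x/\kappa)\bigr)\dd(x^\alpha)\le\int_{1/(8\kappa)}^{1/8}D(x)\dd(x^\alpha)\le0.2525\cdot8^{-\alpha}\alpha\ln\kappa .\]
Since $\ln\kappa\le\eps/(t-\eps)+3\eps$, the integral of $\ln\kappa$ over $t\in[\eps+1/8,1)$ is at most $(\ln8+21/8)\eps\le4.71\eps$. For $t\in[\eps,\eps+1/8)$, we use the bound $\bar a$. So the labels $x\le1/8$ contribute at most
\[8^{-\alpha}\bigl(\tfrac2{15}+0.02525\cdot4.71\bigr)\eps\le0.206\,\eps .\]
Altogether, the integral in (\ref{eq:goal}) is at most $(0.494(1-\eps)+0.206)\,\eps$. For $\eps<1/8$, this is less than $0.908(1-2\eps)\,\eps\le(1-\beta)\Phi$.
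\qed\end{proof}

\subsubsection{Combining the Two Roles.}
The expectation of $\Delta$ equals
\[P\Delta^*+\frac{1-P}{1-v_1^\alpha}\cdot\frac{J^\ell+J^r}2 ,\]
where $P=4v_1^\alpha$ and the first fraction is at most $1$. Since $\Delta^*\ge0$, the following lemma completes the proof of strategyproofness.

\begin{lemma}\label{l:combine}
In each direction, $J\ge-4v_1^\alpha\Delta^*$.
\end{lemma}

\begin{proof}
Write $\rho_1=\rho_1(\theta_0)$. By (\ref{eq:marg}), a follower $z$ has mass $0$ in $X+y+z$ unless $\eta>0$ and $\eta+g>\rho_1$, with $\rho_1$ finite. If these conditions fail, then $J\ge0$ by (\ref{eq:basic}). So we assume that they hold. Let $d=\dist(y,H)$ and $\Lambda=2\rho_0(4\theta_0)$. By (\ref{eq:convex}), Lemma~\ref{l:mono} and (\ref{eq:R}),
\[7L_0\le\Lambda\le8\rho_1/K\qquad\text{and}\qquad R\le d+L_0 .\]
In the rest of the proof, all deficits and radii refer to the agent being a leader.

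\smallskip\noindent\emph{Case where $d\ge\Lambda$.}
If $\theta_y\le4\theta_0$, then $L_y\le\Lambda\le d$, so $y$ has mass $1$ and $\ph_y=0$. Otherwise, Lemma~\ref{l:free} gives $\ph_y\le0.26\,\ph_0$. By (\ref{eq:basic}), the first integrand in (\ref{eq:leader}) is therefore at least $0.74\,\ph_z^\ell$.

Consider either direction with $R>\eps$. We have $\eps<R\le8d/7$, so only followers lie within distance $R/2$ of $y$, and (\ref{eq:loss}) applies. For $t<\min\{\eps,d\}$, the interval $B_t$ contains no leader of $X+z$, so $\ph_z^\ell(t)=\ph_z^r(t)$. Integrating (\ref{eq:loss}) over this range gives at least $7\Phi/8$. Hence $2\Delta^*\ge0.74\cdot7\Phi/8\ge\Phi/2$, and Lemma~\ref{l:follower} gives the claim.

\smallskip\noindent\emph{Case where $d<\Lambda$.}
Now $R\le8\Lambda/7\le10\rho_1/K$ in both directions, and $\eps<8\Lambda/7$. A follower with label $v$ has radius at least $\rho_1v/v_1$, so his mass $a$ is at most $\eta v_1/(\rho_1v)$. By (\ref{eq:basic}),
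\[J\ge-\frac{\eta R}{\rho_1}\int_{v_1}^1\frac{v_1}v\dd(v^\alpha)\ge-\frac{2v_1^\alpha\eta}K .\]
As $K=10^7k$, it suffices to show that $2\Delta^*\ge\eta/(10^6k)$.

We first bound $L=L_{yz}$. If $\theta_{yz}\le4\theta_0$, then $L\le\Lambda$. Otherwise, the agents of $X$ have total mass at most $k-0.74$ at $\theta_{yz}$, by Lemma~\ref{l:free}. The two new leaders raise the total by at most $(d+\eps)/L$, so $L\le2(d+\eps)$. In both cases, $L\le5\Lambda\le40\rho_1/K$. In particular, $g>\rho_1-\eta\ge L$. Moreover, by Lemma~\ref{l:list}(c), with $w$ the point of $H$ nearest to $y$, the followers in $B_{5\Lambda}$ have total mass at most $10\Lambda/\rho_1\le0.01$ in all four populations. We distinguish four subcases.

\smallskip\noindent(i) $\eps\le L/10$, $T\ge L/4$ and $\psi^\ell(L/4)\ge\eta/(2L)$.
Lemma~\ref{l:push}, applied to $X+y$, gives $\gamma:=L/L_y-1\ge\eta/(110kL)$. For $t\in[L/8,L/4]$, the span of $B_t$ in $H\cup\{y\}$ is at least $t\ge L/8$. So (\ref{eq:span}) gives
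\[\psi^\ell(t)-\ph_y^\ell(t)\ge\min\{\psi^\ell(t),\gamma/8\}\ge\eta/(880kL).\]
The second integral in (\ref{eq:leader}) is thus at least $\eta/(7040k)$.

\smallskip\noindent(ii) $\eps\le L/10$, and (i) fails.
The integrand of $G$ is at most $\min\{\eta/L,\psi^\ell\}$. The function $\psi^\ell$ is nonincreasing and vanishes for $t\ge L$. So $G\le\eta/4+3\eta/8$. By (\ref{eq:W}) and $g\ge L$, we have $W\ge\eta(0.99-2\eps/L)\ge0.79\eta$. Hence $W-G\ge\eta/7$.

\smallskip\noindent(iii) $\eps>L/10$ and $d>\eps/2$.
In $X+y$, the mass of $y$ in direction $\ell$ is at least $\min\{1,d/L\}\ge1/20$. For $t<\eps/2$, the interval $B_t$ contains no leader of $X+z$, so $\ph_z^\ell(t)\ge0.99$, while $\ph_y^\ell(t)\le0.95$. The first integral in (\ref{eq:leader}) is at least $\eps/50\ge\eta/50$.

\smallskip\noindent(iv) $\eps>L/10$ and $d\le\eps/2$.
The last point of $H$ before $z$ lies in $[y-d,z)$. Its distance $\eta_0$ from $z$ satisfies $\eta\le\eta_0\le3\eps/2$. In $X$, this point has mass $1$ in direction $r$, because $g\ge L\ge L_0$. So $R^r\le\eps$, and therefore $R^\ell>\eps$. Now $\eps<d+L_0$ gives $\eps<2L_0$, and hence $\eta_0\le3L_z$. Lemma~\ref{l:push}, applied to $X$, together with $L_z\le L<10\eps$, gives
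\[\frac1{L_0}-\frac1{L_z}\ge\frac1{L_z}\cdot\frac1{102k}\cdot\frac{\eta_0}{4L_z}\ge\frac{\eta}{40800\,k\,\eps^2}.\]
For $t\in(d,\eps)$, we have $\ph_0^\ell(t)>0$, and $B_t$ has the same span, at least $t-d$, in $X$ and in $X+z$. By (\ref{eq:basic}) and (\ref{eq:span}),
\[\ph_z^\ell(t)-\ph_y^\ell(t)\ge\ph_z^\ell(t)-\ph_0^\ell(t)\ge(t-d)\Bigl(\frac1{L_0}-\frac1{L_z}\Bigr).\]
Since $\int_d^\eps(t-d)\dd t\ge\eps^2/8$, the first integral in (\ref{eq:leader}) is at least $\eta/(326400k)$.
\qed\end{proof}

\subsection{Approximation Ratio}

Since $nP=O(n^{9/10}k^{1/10})$ and $nP\ge1$, the next lemma completes the proof of Theorem~\ref{th:main}.

\begin{lemma}
The approximation ratio of {\sc Marginal Cover} is at most $2+nP(6+3\ln k)$.
\end{lemma}

\begin{proof}
If there are fewer than $k$ distinct locations, the cost is $0$. Otherwise, fix an optimal solution, and partition the agents into at most $k$ nonempty clusters according to their nearest optimal facility. Let $d_i$ be the cost of agent $i$ in this solution. Condition on Step~1. Let $u_i$, $r_i$ and $p_i$ be the label, radius and mass of agent $i$, and let $h(C)$ be the first-ranked agent of cluster $C$. Define
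\[S=\sum_i d_i/u_i,\qquad Y=\max_C\,|C|\,u_{h(C)} .\]

Consider a cluster $C$ with optimal facility $f$. Deleting the agents outside $C$ only raises the masses in $C$, and gives $h(C)$ mass $1$. Inserting $f$ at the head of the list does not lower the total, by Lemma~\ref{l:list}(a). Hence
\[\sum_{i\in C\setminus\{h(C)\}}p_i\le\sum_{i\in C}\min\{1,|x_i-f|/r_i\}\le\sum_{i\in C}\frac{d_i}{\theta u_i},\]
where the last step uses $r_i\ge c^{-1}(\theta u_i)$ and concavity. The total mass is $k$, and there are at most $k$ clusters. So $\sum_C(1-p_{h(C)})\le S/\theta$.

By (\ref{eq:cost}) and Lemma~\ref{l:list}(b), the agent $h=h(C)$ has expected cost at most $(1-p_h)\,c(r_h)\le1.01(1-p_h)\,\theta u_h$, where $c(\infty)=\sup c$. By subadditivity, an agent $i\in C$ pays at most $d_i+d_h$ more. Summing, and averaging over Step~1,
\begin{equation}\label{eq:sc}
\SC\le\SC^*+\sum_C|C|\,\Exp[d_{h(C)}]+1.01\,\Exp[SY].
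\end{equation}

An agent $i\in C$ is $h(C)$ only if he is a leader or has the strictly smallest label in $C$. This has probability at most $P+1/|C|$. So the middle term of (\ref{eq:sc}) is at most $(nP+1)\SC^*$.

The labels are independent, and $Y$ is nondecreasing in each of them. So $\Exp[Y/u_i]\le\Exp[Y]\,\Exp[1/u_i]$. If $P=1$, then $\Exp[1/u_i]=n$. Otherwise,
\[\Exp[1/u_i]\le nP+\int_{v_1}^1\frac{\mathrm{d}(v^\alpha)}v\le nP+\frac{v_1^{\alpha-1}}9\le1.1\,nP .\]
Moreover, $\Prob[u_i>x]\le1-x^\alpha\le1-x$ for $x\in[1/n,1]$. So $\Prob[\,|C|\,u_{h(C)}>s\,]\le e^{-s}$ for $s\ge1$, and a union bound over the clusters gives $\Exp[Y]\le2+\ln k$. Thus $\Exp[SY]\le1.1\,nP\,(2+\ln k)\,\SC^*$, and the lemma follows from (\ref{eq:sc}).
\qed\end{proof}

\section{Open Problems}

The main question left is whether, for each $k\ge4$, some strategyproof mechanism has a ratio independent of $n$, even just for linear costs. Our exponent $9/10$ equals $1-\alpha$, and it is limited by the estimates in Lemma~\ref{l:follower}. Sharper estimates should lower it somewhat, but we expect that $n^{o(1)}$ needs a different treatment of the followers. It would also be interesting to combine a sublinear ratio with group strategyproofness, or with a constant ratio for the maximum cost. Finally, both the rounding and Lemma~\ref{l:leader} rely on the order of the line, and we do not know how to extend them to trees or to general metric spaces.

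\end{document}
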